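\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defn}[1]{\textit{#1}}
\newcommand{\arxiv}[1]{{\tt arXiv:#1}}
\DeclareMathOperator{\tr}{tr}

\title{Testing fermionic states for bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
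The Gaussian rank of a pure fermionic state is the least number of Gaussian states needed to write it as a superposition; Slater rank is defined in the same way. It was recently shown that rank one can be tested from a number of copies that does not depend on the number of modes. We prove this for every rank $r$, in a strong form: the distance to the states of rank $\le r$ can be estimated to within $\eps$ from a number of copies depending only on $r$ and $\eps$. We also show that a state of Gaussian rank $\le r$ has overlap at least $c(r)>0$ with some Gaussian state. The proofs combine a concentration-compactness argument in Fock space with the structure theory of $\GL$-varieties. They do not give explicit constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pure state of $n$ fermionic modes is a unit vector in the Fock space $\cF_n=\bigwedge \bC^n$. The simplest states are the \defn{Gaussian states} (pure spinors) and, among those, the \defn{Slater determinants} $v_1\wedge\cdots\wedge v_p$. Short superpositions of Slater determinants are a basic ansatz in quantum chemistry, and short superpositions of Gaussian states underlie classical simulations of fermionic circuits \cite{cs,dk}.

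Can one recognize such a superposition by measuring a bounded number of copies, however large the system is? For a single Gaussian state or Slater determinant, this was settled affirmatively in the autumn of 2026 \cite{bcww,ioptz,wl,yetal}. To our knowledge, it has remained open for superpositions of two or more terms. In this paper we settle it for any fixed number of terms.

\subsection{Testing for bounded rank}

We treat two cases in parallel.
\begin{itemize}
\item In the \defn{Gaussian case}, $H=\cF_n$, and a \defn{reference state} is a Gaussian state of either parity.
\item In the \defn{Slater case}, $H=\bigwedge^p\bC^n$, and a \defn{reference state} is a Slater determinant with any number of particles.
\end{itemize}
Let $\sigma_r\subset H$ be the set of linear combinations of at most $r$ reference states lying in $H$. Its elements are said to have \defn{rank} $\le r$. Write $\delta_r(\psi)$ for the distance from $\psi\in H$ to $\sigma_r$. If $\psi$ is a unit vector then
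\begin{displaymath}
1-\delta_r(\psi)^2=\sup\{\,|\langle\phi,\psi\rangle|^2 : \phi\in\sigma_r,\ \|\phi\|=1\,\},
\end{displaymath}
so $\delta_r(\psi)$ is also the trace distance from $\psi$ to the states of rank $\le r$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $r\ge1$ and $\eps>0$ there is an integer $k=k(r,\eps)$ with the following property. For every space $H$ as above there is a measurement on $H^{\otimes k}$ which, applied to $\psi^{\otimes k}$ for any unit vector $\psi\in H$, returns a number within $\eps$ of $\delta_r(\psi)$ with probability at least $2/3$.
\end{theorem}

\begin{corollary}
Gaussian rank $\le r$ and Slater rank $\le r$ are testable with a number of copies independent of the numbers of modes and particles. More generally, for $0\le\alpha<\beta$, one can distinguish $\delta_r(\psi)\le\alpha$ from $\delta_r(\psi)\ge\beta$ with a number of copies depending only on $r$ and $\beta-\alpha$.
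\end{corollary}

A test for rank one does not formally give a test for higher rank. For comparison, product states on $n$ sites can be tested with boundedly many copies \cite{hm}, while matrix product states of bond dimension two require $\Omega(\sqrt n)$ copies \cite{sw}. Two examples show what is new when $r=2$.
\begin{itemize}
\item For $n\ge 3$, the equal superposition of the empty state and the full state has covariance matrix zero. Thus the covariance matrix, which characterizes Gaussian states, says little about higher rank.
\item Every two-particle state $A$ is the limit of the vectors $(e^{tA}-1)/t$, which have Gaussian rank $\le2$. Thus the coefficients in a superposition can be arbitrarily large. Moreover, $A$ can be spread evenly over all $n$ modes.
\end{itemize}

We stress what the theorem does not provide. The proof is by compactness and gives no explicit bound on $k(r,\eps)$. The resulting test has two-sided error, and we make no claim about its gate complexity. For the non-tolerant problem with $r=1$, the papers cited above are quantitatively much stronger: they obtain one-sided tests using $O(\eps^{-2})$ copies.

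\subsection{Bounded coefficients}

In view of the second example, it is not clear that a state of small rank must correlate with any Gaussian state. Our second theorem shows that large coefficients can be avoided, uniformly in $n$, if one allows more terms and a small error.

\begin{theorem}\label{thm:extent}
For every $r\ge1$ and $\eps>0$ there is a constant $C=C(r,\eps)$ with the following property. If $\phi\in\cF_n$ is a unit vector of Gaussian rank $\le r$, then there are finitely many Gaussian states $y_i$ and scalars $c_i$ such that
\begin{displaymath}
\Big\|\phi-\sum_i c_iy_i\Big\|\le\eps,\qquad \sum_i|c_i|\le C.
\end{displaymath}
In particular, $|\langle y,\phi\rangle|\ge 1/(2C(r,\tfrac12))$ for some Gaussian state $y$.
\end{theorem}

\subsection{Overview of the proofs}

We work with sequences of states in which $n$ is allowed to grow. A sequence is \emph{localized} if, up to small error, it has boundedly many excitations above a reference state. There are four steps.

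\textit{Profiles.} A bounded sequence of rank $\le r$ is a sum of localized sequences whose ranks add up to at most $r$ (Corollary~\ref{cor:profile}). No bound on the coefficients is assumed.

\textit{The inverse theorem.} Localization can be detected by a two-copy measurement that does not involve the reference state (Theorem~\ref{thm:inverse}).

\textit{Approximate solutions.} A localized sequence that nearly satisfies the equations of $\sigma_t$ is near $\sigma_t$ (Theorem~\ref{thm:local}). After truncating the number of excitations, this is a statement about tensors of bounded order and unbounded dimension. We prove it by applying the shift theorem for $\GL$-varieties in a random direction.

\textit{Transfer.} If two sequences $\psi$ and $\psi'$ have the same statistics for a suitable countable list of measurements, then there is a linear contraction that takes $\psi$ to $\psi'$, respects tensor products, and commutes with those measurements (Theorem~\ref{thm:transfer}). By the first three steps this map preserves rank $\le r$, so $\delta_r(\psi')\le\delta_r(\psi)$ in the limit. Theorem~\ref{thm:main} follows by compactness.

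\subsection{Connections to other work}

Earlier tests for Gaussianity, such as that of \cite{bmel}, use a number of copies that grows with $n$. The two-copy operator we use goes back to Bravyi \cite{bravyi}. Fully tolerant testing of product states is treated in \cite{bhn}. For stabilizer states, an analog of the last assertion of Theorem~\ref{thm:extent} appears in \cite{mt}. Lower bounds on the Gaussian rank of tensor powers are proved in \cite{wwll}.

On the algebraic side, the closure of $\sigma_r$ is a secant variety. Equations of bounded degree for such varieties are the subject of \cite{de} for Grassmannians and \cite{cdest} for spinor varieties. Those results concern exact solutions, whereas testing requires control of approximate solutions in a norm, uniformly in $n$.

Our proofs use two substantial results: the shift theorem of Bik, Draisma, Eggermont and Snowden \cite{bdes}, and an inequality of Christiansen \cite{chr}. Both are stated where they are needed. We also borrow three ideas. The decomposition into profiles is in the spirit of concentration-compactness \cite{lions}. Eliminating the terms of a sum one at a time by operators of doubling order is modeled on the treatment of Gaussian mixtures by Liu and Moitra \cite{lm}. Deducing testability from a statement about limits is familiar from graph theory \cite{ls}.

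\subsection{Notation}

The letter $C$ denotes a constant, independent of all dimensions, that may change from line to line. Other notation:
\begin{description}
\item[$N_x$] the operator counting excitations above the Gaussian state $x$
\item[$z_m$] the component of $z$ on which $N_x=m$; similarly $z_{\le m}$ and $z_{>m}$
\item[$K_T$] the two-copy projection defined in \S\ref{ss:omega}
\item[$\Pi_{k,t}$] the orthogonal projection of $H^{\otimes k}$ onto the span of $\{\phi^{\otimes k}:\phi\in\sigma_t\}$
\end{description}
The last of these is the standard one-sided test associated to a set of pure states; see \cite{ll}.

\section{Background on fermions}

\subsection{Gaussian states}

Let $a_j^*$ and $a_j$ be the creation and annihilation operators on $\cF_n$, and put $\gamma_{2j-1}=a_j+a_j^*$ and $\gamma_{2j}=i(a_j^*-a_j)$. A \defn{Gaussian unitary} is a unitary that acts on the $\gamma$'s, by conjugation, through an element of $O(2n)$. A \defn{Gaussian state} is a vector $x=U1$, where $U$ is a Gaussian unitary and $1$ is the vacuum. We put $N_x=U(\sum_ja_j^*a_j)U^*$. The scalar multiples of Gaussian states are exactly the vectors
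\begin{equation}\label{eq:spinor}
c\,v_1\wedge\cdots\wedge v_a\wedge e^A,\qquad c\in\bC,\quad v_i\in\bC^n,\quad A\in{\textstyle\bigwedge^2}\bC^n;
\end{equation}
see \cite{chevalley}. If $x$ is a Slater determinant then $N_x$ counts particles and holes, and so it preserves each $\bigwedge^p\bC^n$.

The \defn{covariance matrix} of a unit vector $u$ is the real skew-symmetric matrix with entries $\Gamma(u)_{ab}=\langle u,i\gamma_a\gamma_bu\rangle$ for $a\ne b$. For Gaussian $x$ we have
\begin{displaymath}
N_x=\frac n2-\frac14\sum_{a,b}\Gamma(x)_{ab}\,i\gamma_a\gamma_b,\qquad \|\Gamma(x)\|_2^2=2n,
\end{displaymath}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. For Gaussian $x$ and $y$, put
\begin{displaymath}
d(x,y)=\langle y,N_xy\rangle=\tfrac18\|\Gamma(x)-\Gamma(y)\|_2^2.
\end{displaymath}
Then $\sqrt d$ is symmetric and satisfies the triangle inequality.

\begin{lemma}\label{lem:change}
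Let $x,y$ be Gaussian states and let $d=d(x,y)$. Then $N_y=N_x+d+B$, where $B$ changes the eigenvalue of $N_x$ by $0$ or $\pm2$, and $\|Bv\|\le C\sqrt{d(m+1)}\,\|v\|$ whenever $N_xv=mv$.
\end{lemma}

\begin{proof}
We may assume $x$ is the vacuum. Put the quadratic expression $N_y-N_x$ in normal order. Its constant term is $\langle x,N_yx\rangle=d$. The other terms are $\sum\alpha_{jl}a_j^*a_l$, $\sum\beta_{jl}a_ja_l$ and the adjoint of the latter, where $\|\alpha\|_2,\|\beta\|_2\le C\sqrt d$. The operator $\sum_j\alpha_{jl}a_j^*$ has norm $(\sum_j|\alpha_{jl}|^2)^{1/2}$, and $\sum_l\|a_lv\|^2=m\|v\|^2$. By Cauchy--Schwarz, the first term thus has norm at most $\|\alpha\|_2\sqrt m$ in degree $m$. The second term is bounded in the same way, and the third by taking adjoints.
\end{proof}

\subsection{The two-copy operator}\label{ss:omega}

Identify $\cF_n\otimes\cF_n$ with $\bigwedge(\bC^n\oplus\bC^n)$. Write $a_j$ and $b_j$ for the annihilation operators of the two summands, and $N_1$ and $N_2$ for the two number operators. Put
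\begin{displaymath}
S=\sum_ja_j^*b_j,\qquad \Omega=i(S-S^*).
\end{displaymath}
On $\bigwedge^m(\bC^{2n})\subset(\bC^{2n})^{\otimes m}$ we have $\Omega=\tau_1+\cdots+\tau_m$, where $\tau$ is a self-adjoint involution of $\bC^{2n}$ and $\tau_i$ is its action on the $i$th factor. Hence $\Omega$ has integer eigenvalues there, of absolute value at most $m$. A direct computation gives
\begin{equation}\label{eq:omega2}
\Omega^2=\frac14\sum_{a,b}\gamma_a\gamma_b\otimes\gamma_a\gamma_b.
\end{equation}
For an integer $T\ge0$, let $K_T$ be the spectral projection on which $\Omega^2\le T^2$. By \eqref{eq:omega2}, both $\Omega^2$ and $K_T$ commute with $U\otimes U$ for every Gaussian unitary $U$. Consequently, for \emph{every} Gaussian state $x$, the projection $K_T$ commutes with $N_x\otimes1+1\otimes N_x$, and is the identity where this operator is at most $T$.

\subsection{Sequences}

Fix a non-principal ultrafilter on the positive integers, and fix one of our two cases. We consider sequences indexed by $\nu$, in which $n$ and $H$ may vary, and we usually omit $\nu$ from the notation. Limits and the symbols $o(\cdot)$ and $O(\cdot)$ refer to the ultrafilter. Any assertion about a sequence, such as boundedness, is only required to hold on a set of indices in the ultrafilter.

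Let $z$ be a bounded sequence of vectors and $x$ a sequence of Gaussian states. We say that $z$ is \defn{localized at $x$} if
\begin{displaymath}
\lim_{m\to\infty}\lim_\nu\|z_{>m}\|=0,
\end{displaymath}
where components are taken with respect to $N_x$. We say that $z$ is \defn{localized} if it is localized at some sequence of reference states.

\section{Profiles}

\subsection{Statement of results}

The following proposition separates the terms of a superposition that are near a given Gaussian state from those that are far away. The number $r$ is fixed, and the coefficients are arbitrary.

\begin{proposition}\label{prop:near}
Let $x,y_1,\ldots,y_r$ be sequences of Gaussian states and let $\chi=\sum_ic_iy_i$. Let $\chi'$ be the sum of those terms for which $d(x,y_i)$ is bounded. Suppose that $\chi_m$ is bounded for each fixed $m$. Then $\chi'$ is bounded and localized at $x$, and $\chi_m-\chi'_m\to0$ for each fixed $m$.
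\end{proposition}

\begin{corollary}\label{cor:profile}
Every bounded sequence $\phi\in\sigma_r$ can be written as $\phi^1+\cdots+\phi^s$, where $\phi^j\in\sigma_{r_j}$ is bounded and localized, and $r_1+\cdots+r_s=r$.
\end{corollary}

\begin{proof}
Write $\phi=\sum_{i=1}^rc_iy_i$. Boundedness of $d(y_i,y_{i'})$ is an equivalence relation on $\{1,\ldots,r\}$. Let $\phi^j$ be the sum over the $j$th class, and apply the proposition with $x=y_i$ for some $i$ in that class.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:near}}

We eliminate the coefficients by finding an equation that every term satisfies.

\begin{lemma}\label{lem:kill}
Let $y_1,\ldots,y_s$ be Gaussian states and put $q=2^s-1$. There is a product $D$ of $q$ operators of the form $N_{y_i}-t$, with $0\le t\le 2q$, such that $Dy_i=0$ for all $i$.
\end{lemma}

\begin{proof}
Suppose $D'$ has $q'$ factors and kills $y_1,\ldots,y_{s-1}$. By Lemma~\ref{lem:change}, each factor changes the eigenvalue of $N_{y_s}$ by $0$ or $\pm2$. Hence $D=\prod_{j=0}^{q'}(N_{y_s}-2j)\cdot D'$ kills $y_s$ as well. It has $2q'+1$ factors.
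\end{proof}

We now prove the proposition. Put $\chi''=\chi-\chi'$ and $a=\max_m\|\chi'_m\|$. We do not yet know that the sequence $a$ is bounded.

Apply Lemma~\ref{lem:kill} to the terms of $\chi'$. By Lemma~\ref{lem:change}, we have $D=N_x^q+R$, where the block of $R$ from degree $m'$ to degree $m$ vanishes unless $|m-m'|\le2q$, and has norm at most $C(m+1)^{q-1/2}$. Here $C$ is independent of $m$ and $\nu$. The equation $D\chi'=0$ gives
\begin{displaymath}
\|\chi'_m\|\le C(m+1)^{-1/2}\max_{|m'-m|\le2q}\|\chi'_{m'}\|
\end{displaymath}
for $m\ge1$, and this is trivial for $m=0$. Using this inequality twice, we find a constant $C_1\ge 1$ such that
\begin{equation}\label{eq:decay}
\|\chi'_m\|\le\frac{C_1a}{m+1}\qquad\text{for all $m$.}
\end{equation}
In particular, the maximum defining $a$ is attained at some $m<C_1$.

Next apply Lemma~\ref{lem:kill} to the terms of $\chi''$, and divide each factor $N_{y_i}-t$ by $d(x,y_i)$, which tends to infinity. By Lemma~\ref{lem:change}, the normalized factor differs from the identity by $o(1)$ on each fixed degree. Hence for fixed $m$,
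\begin{displaymath}
\|\chi''_m\|\le o(1)\cdot\max_{m'\le m+2^{r+1}}\|\chi''_{m'}\|=o(a+1),
\end{displaymath}
because $\|\chi''_{m'}\|\le\|\chi_{m'}\|+a$. It follows that
\begin{displaymath}
a\le\max_{m<C_1}\big(\|\chi_m\|+\|\chi''_m\|\big)=O(1)+o(a+1).
\end{displaymath}
Thus $a$ is bounded, and so $\chi''_m\to0$. By \eqref{eq:decay}, $\chi'$ is bounded and localized at $x$. \qed

\section{The inverse theorem}

\subsection{Statement of results}

Call a bounded sequence $z$ \defn{tight} if
\begin{displaymath}
\lim_{T\to\infty}\lim_\nu\|(1-K_T)(z\otimes z)\|=0.
\end{displaymath}

\begin{theorem}\label{thm:inverse}
A bounded sequence $z\in H$ is localized if and only if it is tight.
\end{theorem}

If the second moment of $\Omega$ on $z\otimes z$ were bounded, the reference state could be read off from the covariance matrix. Tightness gives no such bound, since a component of small norm can carry very many excitations. We therefore choose a reference state that minimizes the \emph{median} number of excitations, and show that it could be improved if this median were large.

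\subsection{Unbalanced pairs}

The first lemma shows that $\Omega$ is rarely small when one copy has many more excitations than the other.

\begin{lemma}\label{lem:spread}
Let $x$ be Gaussian and let $L,M\ge1$. Suppose that $v$ is supported where $N_x\le L$, and $v'$ is supported where $N_x\ge M$. Then
\begin{displaymath}
\|K_T(v\otimes v')\|^2\le C(T+1)(L/M)^{1/4}\|v\|^2\|v'\|^2.
\end{displaymath}
\end{lemma}

\begin{proof}
We may assume that $x$ is the vacuum and $L\le M$. Since $\Omega$ preserves total degree, it suffices to bound $\|K_Tw\|^2$ for a unit vector $w$ of total degree $m\ge M$ supported where $N_1\le L$. By Cauchy--Schwarz, $S$ and $S^*$ have norms at most $\sqrt{(p+1)q}$ and $\sqrt{p(q+1)}$ in bidegree $(p,q)$. Thus $N_1w$ and $(S+S^*)w$ have norm at most $C\sqrt{Lm}$.

The operator $e^{i\theta\Omega}$ is induced by a rotation of $\bC^n\oplus\bC^n$ through the angle $\theta$. So, in total degree $m$,
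\begin{displaymath}
e^{i\theta\Omega}N_1e^{-i\theta\Omega}=m\sin^2\theta+R_\theta,\qquad R_\theta=\cos(2\theta)N_1\pm\sin\theta\cos\theta\,(S+S^*).
\end{displaymath}
Therefore
\begin{displaymath}
m\sin^2\theta\,\langle w,e^{-i\theta\Omega}w\rangle=\langle N_1w,e^{-i\theta\Omega}w\rangle-\langle w,e^{-i\theta\Omega}R_\theta w\rangle,
\end{displaymath}
and the right side is at most $C\sqrt{Lm}$ in absolute value. For an integer $t$, the squared norm of the component of $w$ on which $\Omega=t$ is thus
\begin{displaymath}
\frac1{2\pi}\int_0^{2\pi}e^{it\theta}\langle w,e^{-i\theta\Omega}w\rangle\,d\theta\le\frac1{2\pi}\int_0^{2\pi}\min\Big(1,\frac{C\sqrt{L/m}}{\sin^2\theta}\Big)\,d\theta\le C(L/m)^{1/4}.
\end{displaymath}
Now sum over $|t|\le T$.
\end{proof}

\subsection{Moments}

We use the following inequality of Christiansen.

\begin{theorem}[{\cite[Theorem 1]{chr}}]\label{thm:chr}
Every unit vector $v\in\bigwedge^p\bC^n$ satisfies
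\begin{displaymath}
\sum_{i,j,k,l}|\langle v,a_i^*a_j^*a_ka_lv\rangle|^2\le5p^2.
\end{displaymath}
\end{theorem}

\begin{lemma}\label{lem:moments}
Let $u\in H$ be a unit vector.
\begin{enumerate}
\item[(a)] For every Gaussian state $x$ we have $\|\Omega^2(u\otimes u)\|\le C\|N_xu\|$.
\item[(b)] There is a reference state $y$ with $\langle u,N_yu\rangle\le\langle u\otimes u,\Omega^2(u\otimes u)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $x$ is the vacuum. In total degree $m$, let $\Omega_k$ be the sum of $\tau_{i_1}\cdots\tau_{i_k}$ over ordered tuples of distinct indices; this is the normally ordered $k$th power of $\Omega$. Since the $\tau_i$ are commuting involutions,
\begin{displaymath}
\Omega^4=\Omega_4+(6m-8)\Omega_2+3m^2-2m.
\end{displaymath}
Take expectations in $v\otimes v'$, where $v$ and $v'$ are unit vectors of degrees $p$ and $q$, with $p+q=m$. Only terms that preserve the bidegree contribute. For $\Omega_4$ there are six, each of the form
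\begin{displaymath}
\pm\sum_{i,j,k,l}\langle v,a_i^*a_j^*a_ka_lv\rangle\langle v',a_k^*a_l^*a_ia_jv'\rangle.
\end{displaymath}
By Theorem~\ref{thm:chr}, each is at most $5pq$ in absolute value. For $\Omega_2$ there are two, of the form $\pm\sum\langle v,a_i^*a_jv\rangle\langle v',a_j^*a_iv'\rangle$. Each is at most $\sqrt{pq}$ in absolute value, as the two matrices are positive contractions with traces $p$ and $q$. Thus $\|\Omega^2(v\otimes v')\|^2\le C(p+q)^2$. Finally, $\Omega^2$ shifts the bidegree by $(0,0)$ or $\pm(2,-2)$, so
\begin{displaymath}
\|\Omega^2(u\otimes u)\|^2\le3\sum_{p,q}\|\Omega^2(u_p\otimes u_q)\|^2\le C\|N_xu\|^2.
\end{displaymath}

(b) Bring $\Gamma(u)$ to block diagonal form by an element of $O(2n)$, so that its $j$th block is $\lambda_j$ times that of the vacuum, with $0\le\lambda_j\le1$. Let $y$ be the vacuum in these coordinates. By \eqref{eq:omega2},
\begin{displaymath}
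\langle u,N_yu\rangle=\frac12\sum_j(1-\lambda_j)\le\frac12\sum_j(1-\lambda_j^2)=\langle u\otimes u,\Omega^2(u\otimes u)\rangle.
\end{displaymath}
In the Slater case, the block form is obtained by diagonalizing the matrix $\langle u,a_i^*a_ju\rangle$. We can then take $y$ to be the Slater determinant of the orbitals with occupation greater than $1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inverse}}

A localized sequence is tight, because $K_{2m}$ fixes $z_{\le m}\otimes z_{\le m}$. Conversely, let $z$ be tight. There is nothing to prove if $z\to0$, so we assume $\|z\|=1$. We first show:
\begin{itemize}
\item[$(\ast)$] Let $x$ be a sequence of Gaussian states and $L\ge1$ a sequence of integers such that $\lim_\nu\|z_{\le L}\|>0$. Then $\lim_{A\to\infty}\lim_\nu\|z_{>AL}\|=0$.
\end{itemize}
Indeed, for $w=z_{\le L}\otimes z_{>AL}$ we have
\begin{displaymath}
\|z_{\le L}\|^2\|z_{>AL}\|^2=\langle w,z\otimes z\rangle\le\|K_Tw\|+\|(1-K_T)(z\otimes z)\|.
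\end{displaymath}
By Lemma~\ref{lem:spread}, $\|K_Tw\|^2\le C(T+1)A^{-1/4}$. Taking limits in $\nu$, then $A$, then $T$ proves $(\ast)$.

For each $\nu$, let $L\ge1$ be the least integer for which some reference state $x$ satisfies $\|z_{\le L}\|^2\ge1/2$, and fix such an $x$. If $L$ is bounded then $z$ is localized at $x$, by $(\ast)$. Suppose that $L\to\infty$. Put
\begin{displaymath}
u=e^{-N_x/L}z/\|e^{-N_x/L}z\|\in H.
\end{displaymath}
The denominator lies between $1/(e\sqrt2)$ and $1$. Hence $\|N_xu\|\le CL$ and $\langle z,u\rangle\ge1/(2e)$. The contraction $e^{-N_x/L}\otimes e^{-N_x/L}$ commutes with $K_T$, so $u$ is tight. By Lemma~\ref{lem:moments}(a), for every $T$,
\begin{displaymath}
\langle u\otimes u,\Omega^2(u\otimes u)\rangle\le T^2+CL\,\|(1-K_T)(u\otimes u)\|.
\end{displaymath}
The left side is therefore $o(L)$. By Lemma~\ref{lem:moments}(b), there are reference states $y$ with $\langle u,N_yu\rangle=o(L)$.

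Choose integers $L'\ge1$ with $\langle u,N_yu\rangle=o(L')$ and $L'=o(L)$, and now take components with respect to $N_y$. By Markov's inequality, $u_{>L'}\to0$, so $\lim\|z_{\le L'}\|\ge1/(2e)$. By $(\ast)$ there is a fixed integer $A$ with $\|z_{\le AL'}\|^2\ge1/2$. As $AL'<L$, this contradicts the choice of $L$. \qed

\section{Approximate solutions}

\subsection{Statement of results}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:local}
Fix $t\ge1$ and let $z\in H$ be a localized sequence. If $(1-\Pi_{k,t})z^{\otimes k}\to0$ for every $k$, then $\delta_t(z)\to0$.
\end{theorem}

We first prove a general statement about $\GL$-varieties (Proposition~\ref{prop:gl}). We then apply it to truncations of $z$, and use Proposition~\ref{prop:near} to control the remaining degrees.

\subsection{\texorpdfstring{$\GL$}{GL}-varieties}

A \defn{polynomial functor} $P$ is a finite direct sum of Schur functors on finite dimensional complex vector spaces. A \defn{closed subfunctor} $X\subset P$ consists of Zariski closed sets $X(V)\subset P(V)$ such that $P(g)$ maps $X(V)$ into $X(V')$ for every linear map $g\colon V\to V'$. Closed subfunctors correspond to radical ideals of $R=\bigcup_l\bC[P(\bC^l)]$ that are stable under $\GL=\bigcup_l\GL_l$; they are the affine $\GL$-varieties of \cite{bdes,draisma}. A \defn{polynomial transformation} $P\to P'$ is a family of polynomial maps $P(V)\to P'(V)$ natural in $V$.

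For $y\in P(U\oplus V)$, write $y_0$ for its component in $P(U)$. In this language the shift theorem reads as follows.

\begin{theorem}[{\cite[Theorem 5.1]{bdes}}]\label{thm:shift}
Let $X\subset P$ be a non-empty closed subfunctor. There are a space $U=\bC^l$, a polynomial $h$ on $P(U)$ and a polynomial functor $Q$ with $Q(0)=0$ such that $B=\{b\in X(U):h(b)\ne0\}$ is non-empty and
\begin{displaymath}
\{y\in X(U\oplus V):h(y_0)\ne0\}\cong B\times Q(V)
\end{displaymath}
as varieties over $B$, naturally in $V$.
\end{theorem}

When $V$ is a Hilbert space, we give $P(V)$ a norm by embedding $P$ in a sum of tensor powers. By Schur--Weyl duality, a polynomial transformation is built from tensor products and fixed linear combinations of permutations of factors. It is thus bounded and Lipschitz on balls, with constants independent of $V$.

Let $G_l\colon V\to\bC^l$ consist of the first $l$ rows of a matrix of independent standard complex normal variables. For $w\in V^{\otimes d}$,
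\begin{equation}\label{eq:wick}
\bE\|G_l^{\otimes d}w\|^2\le d!\,l^d\|w\|^2,\qquad\text{and}\qquad \bE\|G_l^{\otimes d}w\|^2\ge\|w\|^2\quad\text{if $l\ge d$.}
\end{equation}
The first inequality follows from Wick's formula. For the second, keep only the coordinate indexed by $(1,2,\ldots,d)$. For $f\in\bC[P(\bC^l)]$ and $z\in P(V)$, we abbreviate the random variable $f(P(G_l)z)$ to $f(Gz)$. By \eqref{eq:wick}, each of its moments is bounded in terms of $f$ and $\|z\|$.

\subsection{Random shifts}

\begin{proposition}\label{prop:gl}
Let $X\subset P$ be a closed subfunctor, $V$ a sequence of Hilbert spaces, and $z\in P(V)$ a bounded sequence. Suppose that $\bE|f(Gz)|^2\to0$ for every $f$ in the ideal of $X$. Then there are a polynomial functor $Q$ with $Q(0)=0$, a polynomial transformation $\beta\colon Q\to P$ with image in $X$, and a bounded sequence $q\in Q(V)$, such that $z-\beta(q)\to0$. Moreover, for some $l$ we have $\dim Q(\bC^j)\le\dim X(\bC^{j+l})$ for all $j$.
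\end{proposition}

\begin{proof}
Let $J$ be the set of $f\in R$ such that $f(Gz)\to0$ in probability. As all moments are bounded, this is equivalent to convergence in $L^2$, and $J$ is a proper radical ideal. It is stable under each unitary group $U(l)$, by invariance of the normal distribution, and so under $\GL$. It contains the ideal of $X$. Replacing $X$ by a smaller subfunctor, we may assume that $J$ is the ideal of $X$.

Apply Theorem~\ref{thm:shift}. Put $Z(V)=\{y\in P(U\oplus V):y_0\in B\}$ and $Z'(V)=Z(V)\cap X(U\oplus V)$. Let $\iota\colon B\times Q\to Z'$ be the given isomorphism. Since polynomial representations are semisimple, the second component of $\iota^{-1}$ extends to a natural morphism $\alpha\colon Z\to Q$. Then
\begin{displaymath}
\rho(y)=\iota(y_0,\alpha(y))
\end{displaymath}
is a retraction of $Z$ onto $Z'$. By semisimplicity again, for large $e$ the map $h(y_0)^e(\rho(y)-y)$ on $Z$ extends to a polynomial transformation $\Theta$ from $P(U\oplus-)$ to itself. Multiplying once more by $h(y_0)$, and increasing $e$ by one, we arrange that $\Theta$ vanishes on all of $X(U\oplus-)$.

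Let $\tilde z\in P(U\oplus V)$ be the image of $z$ under the random map $(G_l,\id)\colon V\to U\oplus V$. By \eqref{eq:wick}, $\bE\|\tilde z\|^2$ is bounded. Take $l'\ge\deg P$, and let $G'\colon V\to\bC^{l'}$ consist of the next $l'$ rows of our random matrix. By the lower bound in \eqref{eq:wick} and the naturality of $\Theta$,
\begin{displaymath}
\bE\|\Theta(\tilde z)\|^2\le C\,\bE\|P(\id_U\oplus G')\Theta(\tilde z)\|^2=C\,\bE\|\Theta(P(G_{l+l'})z)\|^2.
\end{displaymath}
This tends to zero, as the finitely many coordinates of $\Theta$ on $P(\bC^{l+l'})$ belong to $J$.

On the other hand, $h\notin J$. So for some $c>0$, the event $|h(\tilde z_0)|\ge c$ has probability bounded away from zero. By Markov's inequality, we can choose a value of $G_l$ for each $\nu$ so that this event holds, $\tilde z$ is bounded, $\Theta(\tilde z)\to0$, and a finite set of equations for $X(U)$ tends to zero at $\tilde z_0$. Then $b=\lim\tilde z_0$ belongs to $B$.

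Put $y=\tilde z-\tilde z_0+b\in Z(V)$. We have $y-\tilde z\to0$, so $\Theta(y)\to0$, and so $\rho(y)-\tilde z\to0$. Let $\pi\colon U\oplus V\to V$ be the projection, and note that $P(\pi)\tilde z=z$. We can thus take $\beta=P(\pi)\circ\iota(b,-)$ and $q=\alpha(y)$. The sequence $q$ is bounded because $\alpha$ restricts to a polynomial transformation on the fiber over $b$. The bound on dimensions follows from Theorem~\ref{thm:shift}.
\end{proof}

\subsection{Truncated superpositions}\label{ss:trunc}

We now put the reference states in functorial form.

In the Gaussian case, let $W(V)=\bigwedge V$, and let $Y(V)\subset W(V)$ be the set of vectors of the form \eqref{eq:spinor}. Given a reference state $x$, a Gaussian unitary identifies $\cF_n$ with $W(\bC^n)$ so that $x$ becomes $1$.

In the Slater case, let $W(V)=\bigwedge(V\oplus V)$. Let $Y(V)$ be the set of vectors of the form \eqref{eq:spinor} in which each $v_i$ lies in one of the two copies of $V$, and $A$ lies in their tensor product. Given a reference state $x$, let $V_1$ be its space of unoccupied orbitals and $V_2$ the dual of its space of occupied orbitals. Creating particles and holes identifies $\cF_n$ with $\bigwedge(V_1\oplus V_2)$. The multiples of Slater determinants become the vectors \eqref{eq:spinor} with $v_i\in V_1\cup V_2$ and $A\in V_1\otimes V_2$. (A subspace of $V_1\oplus V_2^*$ is specified by its intersection with $V_1$, its image in $V_2^*$, and a linear map.) Choose isometric embeddings of $V_1$ and $V_2$ in $\bC^n$.

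In both cases we obtain an isometric embedding $\cF_n\subset W(\bC^n)$ under which $N_x$ is the degree. It takes reference states into $Y(\bC^n)$, and the orthogonal projection back to $\cF_n$ takes $Y(\bC^n)$ to multiples of reference states.

Fix $m$ and $t$. Let $P(V)=W(V)_{\le m}$, and let $X_{m,t}(V)\subset P(V)$ be the closure of the set of truncations of sums of $t$ elements of $Y(V)$. This set is constructible, so its Zariski and Euclidean closures agree. Then $X_{m,t}$ is a closed subfunctor of $P$, it is stable under scalar multiplication, and $\dim X_{m,t}(\bC^j)=O(j^2)$.

\subsection{Proof of Theorem~\ref{thm:local}}

Let $z$ be localized at the reference states $x$, and use the embedding above. Fix $m$. Let $f$ be a homogeneous polynomial of degree $k$ in the ideal of $X_{m,t}$. Then $f(Gz_{\le m})=\ell_G(z^{\otimes k})$, where $\ell_G$ is a random linear form on $H^{\otimes k}$ that vanishes on the image of $\Pi_{k,t}$. By \eqref{eq:wick},
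\begin{displaymath}
\bE|f(Gz_{\le m})|^2=\bE|\ell_G((1-\Pi_{k,t})z^{\otimes k})|^2\le C\|(1-\Pi_{k,t})z^{\otimes k}\|^2\to0.
\end{displaymath}
By Proposition~\ref{prop:gl}, the distance from $z_{\le m}$ to $X_{m,t}(\bC^n)$ tends to zero. Projecting to $\cF_n$, we obtain linear combinations $\chi^{(m)}$ of $t$ reference states such that $(\chi^{(m)}-z)_{\le m}\to0$.

For each $\nu$, let $m_\nu$ be the largest $m$ with $1\le m\le\nu$ and $\|(\chi^{(m)}-z)_{\le m}\|\le1/m$, or $1$ if there is none. Then $m_\nu\to\infty$. The sequence $\chi=\chi^{(m_\nu)}$ satisfies $\chi_m-z_m\to0$ for every fixed $m$. Let $\chi'$ be as in Proposition~\ref{prop:near}. Both $\chi'$ and $z$ are localized at $x$, and $\chi'_m-z_m\to0$ for every $m$. Hence $\chi'-z\to0$. Each reference state either lies in $H$ or is orthogonal to it, so the projection of $\chi'$ to $H$ belongs to $\sigma_t$. Thus $\delta_t(z)\to0$. \qed

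\section{Transfer}

\subsection{Statement of results}

Let $\bar K_T$ be the compression of $K_T$ to $H\otimes H$. Let $\cM$ be the countable set of expressions obtained from permutations of tensor factors, the $\bar K_T$ and the $\Pi_{k,t}$ by composition and tensor product. Each $M\in\cM$ has a degree $k$, and defines a contraction of $H^{\otimes k}$ for every $H$. The set $\cM$ is closed under adjoints. Define the \defn{statistics} of a unit vector $\psi\in H$ by
\begin{displaymath}
s_M(\psi)=\langle\psi^{\otimes k},M\psi^{\otimes k}\rangle.
\end{displaymath}

Given a sequence of spaces $H$, let $\bH_k$ be the Hilbert space of bounded sequences in $H^{\otimes k}$ modulo those that tend to zero. The elements of $\cM$ act on these spaces, and there are products $\otimes\colon\bH_k\times\bH_l\to\bH_{k+l}$. Define $\bH'_k$ similarly for a second sequence $H'$.

\begin{theorem}\label{thm:transfer}
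Let $\psi\in H$ and $\psi'\in H'$ be sequences of unit vectors such that $s_M(\psi)-s_M(\psi')\to0$ for all $M\in\cM$. Then there are linear contractions $\Phi\colon\bH_k\to\bH'_k$, for $k\ge1$, such that
\begin{displaymath}
\Phi\psi=\psi',\qquad\Phi(a\otimes b)=\Phi a\otimes\Phi b,\qquad\Phi M=M\Phi\quad(M\in\cM).
\end{displaymath}
\end{theorem}

\subsection{Matching families}

Let $v=(v_i)$ and $v'=(v'_i)$ be countable families, with $v_i\in\bH_{k_i}$ and $v'_i\in\bH'_{k_i}$. For a word $I$ in the indices, let $v_I$ be the corresponding tensor product. We say that $v$ and $v'$ \defn{match} if
\begin{equation}\label{eq:match}
\langle v_I,Mv_J\rangle=\langle v'_I,Mv'_J\rangle
\end{equation}
whenever $v_I$, $v_J$ and $M\in\cM$ have the same degree. By hypothesis, $(\psi)$ and $(\psi')$ match.

Let $s\in\bH_{k+l}$ with $k,l\ge1$, and let $\rho_\nu$ be the partial trace of $s_\nu s_\nu^*$ over the last $l$ factors. These positive operators have bounded trace, so the $j$th largest eigenvalue is $O(1/j)$, uniformly in $\nu$. They therefore induce a compact operator $\rho$ on $\bH_k$, whose non-zero eigenvalues and eigenspaces are obtained from those of the $\rho_\nu$ by passing to the limit. We call a unit eigenvector of $\rho$ with non-zero eigenvalue a \defn{Schmidt vector} of $s$.

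\begin{lemma}\label{lem:extend}
Suppose that $v$ and $v'$ match, and let $u\in\bH_k$ be a Schmidt vector of $s=M_0v_{I_0}$, where $M_0\in\cM$. Then there is $u'\in\bH'_k$ such that $(v,u)$ and $(v',u')$ match.
\end{lemma}

\begin{proof}
Define $\rho'$ using $M_0v'_{I_0}$. Let $\lambda>0$ be the eigenvalue of $u$, and let $E$ and $E'$ be the $\lambda$-eigenspaces of $\rho$ and $\rho'$. Represent them by sequences of orthogonal projections $\mathsf E_\nu$ and $\mathsf E'_\nu$, of ranks $\dim E$ and $\dim E'$.

For $m\ge1$, the operator $\rho_\nu^m$ is a partial trace of the product of $(s_\nu s_\nu^*)^{\otimes m}$ with a permutation. Hence, for $m_1,\ldots,m_d\ge1$ and possibly empty words $I,J$ of equal degree, the number
\begin{equation}\label{eq:trace}
\lim_\nu\tr\big(M(v_Jv_I^*\otimes\rho_\nu^{m_1}\otimes\cdots\otimes\rho_\nu^{m_d})\big)
\end{equation}
is one of the inner products in \eqref{eq:match}. It therefore equals its primed counterpart.

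Choose a continuous function $g$ that vanishes near $0$, has $g(\lambda)=1$, and vanishes at all other eigenvalues of $\rho$ and $\rho'$. Then $g(\rho_\nu)-\mathsf E_\nu\to0$ and $g(\rho'_\nu)-\mathsf E'_\nu\to0$ in trace norm. Approximate $g(t)/t$ uniformly by polynomials. This approximates $g(\rho_\nu)$ and $g(\rho'_\nu)$ in trace norm, uniformly in $\nu$, by the values of a polynomial without constant term. So \eqref{eq:trace} still equals its primed counterpart when each $\rho_\nu^{m_i}$ is replaced by $\mathsf E_\nu$. In particular, $\dim E=\dim E'$.

Let $w$ be uniformly distributed on the unit sphere of $E$, and let $\xi(w)$ be the list of all inner products $\langle(v,w)_I,M(v,w)_J\rangle$. This is a continuous map to a countable product of compact discs. Define $\xi'(w')$ similarly. Any monomial in the entries of $\xi$ and their conjugates is again an entry of $\xi$. The mean of an entry is zero unless $w$ occurs the same number $d$ of times in both words. In that case we use the formula
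\begin{displaymath}
\bE\,(ww^*)^{\otimes d}=\frac{(\dim E-1)!}{(\dim E+d-1)!}\sum_{\pi\in S_d}\pi\,\mathsf E^{\otimes d}
\end{displaymath}
and the previous paragraph to see that the mean is the same for $\xi$ and $\xi'$. Thus $\xi(w)$ and $\xi'(w')$ have the same moments, and so the same law. The supports of these laws are the images of the two spheres, since the spheres are compact. Hence $\xi(u)=\xi'(u')$ for some $u'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}

Start with $(\psi)$ and $(\psi')$, and apply Lemma~\ref{lem:extend} countably many times. We obtain matching countable families $v$ and $v'$ with the following property: for every vector $s=Mv_I$ and every splitting $k+l$ of its degree, $v$ contains an orthonormal basis of $(\ker\rho)^\perp$ consisting of Schmidt vectors.

Let $\cS_k\subset\bH_k$ be the closed span of the vectors $Mv_I$ of degree $k$. These spaces are stable under $\cM$ and under tensor products. Let $\mathsf P$ denote the orthogonal projection onto them. It commutes with $\cM$, since $\cM$ is closed under adjoints.

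We claim that $\mathsf P$ respects tensor products. Let $a\in\bH_k$ and $b\in\bH_l$, and let $s=Mv_I$ have degree $k+l$. The vector $a^\perp=a-\mathsf Pa$ lies in the kernel of the operator $\rho$ attached to $s$, and so
\begin{displaymath}
|\langle a^\perp\otimes b,s\rangle|^2\le\|b\|^2\langle a^\perp,\rho a^\perp\rangle=0.
\end{displaymath}
Thus $(a-\mathsf Pa)\otimes b$ is orthogonal to $\cS_{k+l}$. Permuting the factors, so is $\mathsf Pa\otimes(b-\mathsf Pb)$. Since $\mathsf Pa\otimes\mathsf Pb\in\cS_{k+l}$, we conclude that $\mathsf P(a\otimes b)=\mathsf Pa\otimes\mathsf Pb$.

As $v$ and $v'$ match, the rule $Mv_I\mapsto Mv'_I$ extends to isometries $\cS_k\to\bH'_k$. They commute with $\cM$, respect tensor products and take $\psi$ to $\psi'$. Let $\Phi$ be their composition with $\mathsf P$. \qed

\section{Proofs of the main theorems}

\subsection{Estimating the distance}

\begin{proposition}\label{prop:same}
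Under the hypotheses of Theorem~\ref{thm:transfer}, we have $\delta_r(\psi)-\delta_r(\psi')\to0$.
\end{proposition}

\begin{proof}
Choose $\phi\in\sigma_r$ with $\|\psi-\phi\|=\delta_r(\psi)+o(1)$. This sequence is bounded. Write $\phi=\sum_j\phi^j$ as in Corollary~\ref{cor:profile}, and put $z^j=\Phi\phi^j$. In $\bH'_k$ we have
\begin{displaymath}
\Pi_{k,r_j}(z^j)^{\otimes k}=\Phi\,\Pi_{k,r_j}(\phi^j)^{\otimes k}=(z^j)^{\otimes k}.
\end{displaymath}
Similarly,
\begin{displaymath}
\|(1-\bar K_T)(z^j\otimes z^j)\|\le\|(1-\bar K_T)(\phi^j\otimes\phi^j)\|\le\lim_\nu\|(1-K_T)(\phi^j\otimes\phi^j)\|.
\end{displaymath}
The right side tends to zero as $T\to\infty$, because $\phi^j$ is localized. For $w\in H'\otimes H'$ we have $\|(1-K_T)w\|^2=\langle w,(1-\bar K_T)w\rangle$, so $z^j$ is tight. By Theorem~\ref{thm:inverse} it is localized, and by Theorem~\ref{thm:local} we have $\delta_{r_j}(z^j)\to0$. Summing over $j$ gives $\delta_r(\Phi\phi)\to0$. Therefore
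\begin{displaymath}
\lim\delta_r(\psi')\le\|\Phi\psi-\Phi\phi\|\le\lim\|\psi-\phi\|=\lim\delta_r(\psi).
\end{displaymath}
The opposite inequality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enumerate $\cM$ as $M_1,M_2,\ldots$. We claim that there is an integer $\nu$, depending only on $r$ and $\eps$, such that for any two spaces $H,H'$ and unit vectors $\psi\in H$, $\psi'\in H'$,
\begin{displaymath}
\max_{i\le\nu}|s_{M_i}(\psi)-s_{M_i}(\psi')|\le1/\nu\quad\Longrightarrow\quad|\delta_r(\psi)-\delta_r(\psi')|\le\eps.
\end{displaymath}
Otherwise, a choice of counterexample for each $\nu$ would contradict Proposition~\ref{prop:same}.

The real and imaginary parts of $s_{M_i}(\psi)$ are expectations of self-adjoint contractions $A$ on a fixed number of copies. Each can be estimated by repeating the measurement $\{(1+A)/2,(1-A)/2\}$. So a number of copies depending only on $\nu$ suffices to estimate $s_{M_1}(\psi),\ldots,s_{M_\nu}(\psi)$, all to within $1/(2\nu)$, with probability at least $2/3$. Choose any unit vector $\psi'\in H$ whose first $\nu$ statistics are within $1/(2\nu)$ of the estimates, and return $\delta_r(\psi')$; if there is none, return $0$. When the estimates are accurate, such a $\psi'$ exists, and the claim shows that the answer is within $\eps$ of $\delta_r(\psi)$.
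\end{proof}

\subsection{Bounding the coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:extent}]
Suppose the first assertion fails for some $r$ and $\eps$. For each $\nu$, choose a unit vector $\phi\in\sigma_r$ for which it fails with $C=\nu$. Call a sequence \defn{tame} if its terms have the form $\sum c_iy_i$, with the $y_i$ Gaussian states and $\sum|c_i|$ bounded. To reach a contradiction, we find a tame sequence within $\eps$ of $\phi$. By Corollary~\ref{cor:profile}, it suffices to show the following: if $z\in\sigma_t$ is localized at $x$ and $m$ is fixed, then $z_{\le m}$ is within $o(1)$ of a tame sequence.

We may assume $x$ is the vacuum. Then $z_{\le m}\in X_{m,t}(\bC^n)$, and Proposition~\ref{prop:gl} gives $z_{\le m}=\beta(q)+o(1)$ with $q\in Q(\bC^n)$ bounded. We have $\dim Q(\bC^j)=O(j^2)$ by \S\ref{ss:trunc}, so every summand of $Q$ has degree one or two. Every natural linear map $V^{\otimes d}\to\bigwedge^dV$ is a multiple of the exterior product. Hence $\beta(q)$ is a fixed linear combination of vectors
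\begin{displaymath}
w=v_1\wedge\cdots\wedge v_a\wedge A_1\wedge\cdots\wedge A_b,
\end{displaymath}
where the $v_i\in\bC^n$ and $A_j\in\bigwedge^2\bC^n$ are bounded sequences. If $\zeta_1,\ldots,\zeta_b$ are independent and uniform on the unit circle, then
\begin{displaymath}
w=\bE\Big[\bar\zeta_1\cdots\bar\zeta_b\;v_1\wedge\cdots\wedge v_a\wedge\exp\Big(\sum_j\zeta_jA_j\Big)\Big].
\end{displaymath}
The vector in brackets is a multiple of a Gaussian state. Its norm is bounded, because $\|v\wedge u\|\le\|v\|\|u\|$ and, by the normal form of a two-form, $\|e^A\|^2\le e^{\|A\|^2}$. Thus $w$ lies in a bounded multiple of the convex hull of the Gaussian states, and so is tame.

For the last assertion, take $\eps=1/2$. Then
\begin{displaymath}
\tfrac12\le\Big|\Big\langle\phi,\sum_ic_iy_i\Big\rangle\Big|\le C(r,\tfrac12)\max_i|\langle\phi,y_i\rangle|.\qedhere
\end{displaymath}
\end{proof}

\begin{thebibliography}{CDEST}

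\bibitem[BHN]{bhn}
Zongbo Bao, Jonas Helsen, Tuyen Nguyen. Fully tolerant product state testing and closest product state learning. \arxiv{2610.01979}

\bibitem[BDES]{bdes}
Arthur Bik, Jan Draisma, Rob H.~Eggermont, Andrew Snowden. The geometry of polynomial representations. \textit{Int.\ Math.\ Res.\ Not.} (2023). \arxiv{2105.12621}

\bibitem[BMEL]{bmel}
Lennart Bittel, Antonio Anna Mele, Jens Eisert, Lorenzo Leone. Optimal trace-distance bounds for free-fermionic states: testing and improved tomography. \arxiv{2409.17953}

\bibitem[Br]{bravyi}
Sergey Bravyi. Lagrangian representation for fermionic linear optics. \textit{Quantum Inf.\ Comput.} \textbf{5} (2005), pp.~216--238.

\bibitem[BCWW]{bcww}
Jop Bri\"et, Davi Castro-Silva, Michael Walter, Freek Witteveen. Testing bosonic and fermionic Gaussian states with a constant number of copies. \arxiv{2610.06794}

\bibitem[Che]{chevalley}
Claude Chevalley. \textit{The algebraic theory of spinors.} Columbia University Press, 1954.

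\bibitem[CDEST]{cdest}
Christopher Chiu, Jan Draisma, Rob Eggermont, Tim Seynnaeve, Nafie Tairi. Topological Noetherianity of the infinite half-spin representations. \arxiv{2403.10274}

\bibitem[Chr]{chr}
Martin Ravn Christiansen. Hilbert--Schmidt estimates for fermionic 2-body operators. \textit{Comm.\ Math.\ Phys.} \textbf{405} (2024). \arxiv{2305.00834}

\bibitem[CS]{cs}
Joshua Cudby, Sergii Strelchuk. Gaussian decomposition of magic states for matchgate computations. \arxiv{2307.12654}

\bibitem[DK]{dk}
Beatriz Dias, Robert Koenig. Classical simulation of non-Gaussian fermionic circuits. \arxiv{2307.12912}

\bibitem[Dr]{draisma}
Jan Draisma. Topological Noetherianity of polynomial functors. \textit{J.\ Amer.\ Math.\ Soc.} \textbf{32} (2019), pp.~691--707.

\bibitem[DE]{de}
Jan Draisma, Rob H.~Eggermont. Pl\"ucker varieties and higher secants of Sato's Grassmannian. \arxiv{1402.1667}

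\bibitem[HM]{hm}
Aram W.~Harrow, Ashley Montanaro. Testing product states, quantum Merlin--Arthur games and tensor optimization. \textit{J.\ ACM} \textbf{60} (2013), no.~1.

\bibitem[IOPTZ]{ioptz}
Vishnu Iyer, Bryan O'Gorman, Ojas Parekh, Kevin Thompson, Andrew Zhao. Optimal testing of fermionic and bosonic Gaussian states. \arxiv{2609.39113}

\bibitem[Li]{lions}
Pierre-Louis Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. \textit{Ann.\ Inst.\ H.~Poincar\'e Anal.\ Non Lin\'eaire} \textbf{1} (1984), pp.~109--145.

\bibitem[LM]{lm}
Allen Liu, Ankur Moitra. Settling the robust learnability of mixtures of Gaussians. \textit{Proceedings of STOC} (2021).

\bibitem[LS]{ls}
L\'aszl\'o Lov\'asz, Bal\'azs Szegedy. Testing properties of graphs and functions. \textit{Israel J.\ Math.} \textbf{178} (2010), pp.~113--156.

\bibitem[LL]{ll}
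Benjamin Lovitz, Angus Lowe. Nearly tight bounds for testing tree tensor network states. \arxiv{2410.21417}

\bibitem[MT]{mt}
Saeed Mehraban, Mehrdad Tahmasbi. Improved bounds for testing low stabilizer complexity states. \textit{Proceedings of STOC} (2025).

\bibitem[SW]{sw}
Mehdi Soleimanifar, John Wright. Testing matrix product states. \textit{Proceedings of SODA} (2022).

\bibitem[WWLL]{wwll}
Fuchuan Wei, Kong-Wing Wu, Zhengwei Liu, Zi-Wen Liu. Robust exponential lower bounds for fermionic and bosonic Gaussian ranks. \arxiv{2610.02172}

\bibitem[WL]{wl}
Maxwell West, Martin Larocca. Fermionic Gaussianity can be tested with mode-independent sample-complexity. \arxiv{2610.02050}

\bibitem[YPH+]{yetal}
Mahtab Yaghubi Rad, Ricard Puig, Saksham Hassanandani, Luke Coffman, Jens Eisert, Carlos Bravo-Prieto, Antonio Anna Mele. Testing quantum Gaussianity with constant sample complexity. \arxiv{2609.40270}

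\end{thebibliography}
\end{document}
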